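\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Interfaces in Spin Glasses at Positive Temperature\\ (With and Without Translation Covariance)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dichotomy for pairs of pure states of the Edwards-Anderson model at any positive temperature. It holds for all translation-covariant constructions, and also for {\it all\/} excitations of bounded free energy cost, covariant or not. The two states either agree up to a global flip or are incongruent. In the second case, for continuous couplings, their correlations differ on {\it every\/} bond. For Gaussian couplings in $d\ge3$ the pairs of bond correlations fill the square $(-1,1)^2$, so a positive density of bonds is almost frozen in opposite directions in the two states. It follows that excitations of the Krzakala-Martin and Palassini-Young type cannot be pinned at positive temperature, however they are generated.
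\end{abstract}

\maketitle

Numerical work of Krzakala and Martin (KM) \cite{KM} and of Palassini and Young (PY) \cite{PY} suggested that a short-range spin glass has excitations that overturn a finite fraction of the spins at a cost of order one, along an interface whose dimension $d_s$ is less than the space dimension $d$. The setting is the Edwards-Anderson \cite{EA} Hamiltonian
\begin{equation}
{\cal H}(\sigma)=-\sum_e J_e\sigma_e ,
\end{equation}
where $e=\langle x,y\rangle$ runs over the bonds of ${\mathbb Z}^d$, $\sigma_x=\pm1$ and $\sigma_e=\sigma_x\sigma_y$. The couplings are independent with a common law $\mu$, for example a Gaussian. We take $d\ge2$ and, unless more is stated, assume only that $\mu$ is not a point mass.

Newman and Stein \cite{NS01} asked whether these ``KMPY excitations'' can produce new thermodynamic states. They proved at temperature $T=0$ that if the joint law of the couplings and two spin configurations is translation-invariant, then the interface between the configurations is empty or has positive density. Thus a translation-covariant excitation with $d_s<d$ leaves every fixed window. The proof uses the symmetry of the construction and ignores its cost. They anticipated a version for pure states at low $T$, and argued heuristically \cite{NSComment} that an order one cost should by itself prevent pinning.

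A positive-temperature version appears in \cite{NS24} (see also \cite{NRS23}): pure states drawn from a metastate are either related by a flip or differ on a positive density of bonds. That argument differentiates correlations with respect to the couplings. A metastate transforms in a known way when couplings are changed \cite{AW,NRS22}, but a general translation-covariant construction comes with no such rule. More recent work \cite{NS25} treats the opposite case of space-filling interfaces at $T=0$.

Here we weaken the hypothesis and strengthen the conclusion, at every $T=1/\beta\in(0,\infty)$. Translation covariance alone is sufficient, even for discrete couplings. It can be dropped entirely when the free energy cost is bounded, which is the case of interest for KMPY excitations. And for Gaussian couplings ``a positive density of bonds'' improves to ``every bond,'' while in $d\ge3$ the difference between the states takes every possible size.

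{\it Pinning.\/} At $T>0$ two configurations disagree on many bonds because of small thermal droplets, and these must first be pruned. Let $G_\Lambda(\cdot|\sigma)$ be the Gibbs distribution in a cube $\Lambda$ with boundary spins taken from $\sigma$. We replace $\sigma$ by
\begin{equation}
\Gamma=\lim_{\Lambda\uparrow{\mathbb Z}^d}G_\Lambda(\cdot|\sigma),
\end{equation}
and a second configuration $\sigma'$ by the corresponding $\Gamma'$.

We use the following standard facts (\cite{Georgii}, Chap.~7). If $\sigma$ is drawn from a Gibbs state, this limit almost surely exists, is a pure state, and does not depend on the choice of cubes. Its law is the pure state decomposition of that Gibbs state. Distinct pure states are mutually singular, and conditioning a Gibbs state on a tail event gives a Gibbs state. Note that $\Gamma$ is a tail function of $\sigma$.

Call $\Gamma$ and $\Gamma'$ {\it flip related\/} if $\Gamma'$ is $\Gamma$ or its global flip. Equivalently, they give the same mean to $\sigma_A=\prod_{x\in A}\sigma_x$ for every finite $A$ of even size. Put
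\[
m_e=\Gamma(\sigma_e),\qquad m'_e=\Gamma'(\sigma_e).
\]
Following \cite{HF,NS24}, the states are {\it incongruent\/} if for some $\epsilon>0$ the bonds with $|m_e-m'_e|>\epsilon$ have positive (lower) density. They are {\it regionally congruent\/} if they are neither flip related nor incongruent. An excitation is {\it pinned\/} if, in some infinite-volume limit, $\Gamma$ and $\Gamma'$ have positive probability of not being flip related.

For a finite set $B$ of bonds and $b\in{\mathbb R}^B$, let $J^b$ be $J$ with its values on $B$ replaced by $b$. If we make this change with $\sigma$ held fixed, then by (2) the state $\Gamma$ becomes
\begin{equation}
\Gamma^b(f)=\frac{\Gamma\big(f\,e^{\beta\sum_{e\in B}(b_e-J_e)\sigma_e}\big)}{Z(b)},
\end{equation}
where $Z(b)$ is the numerator for $f=1$.

{\it Constructions.\/} A law $P$ of $(J,\sigma,\sigma')$ on ${\mathbb Z}^d$ will be called {\it stationary\/} if it is translation-invariant, the couplings are independent with law $\mu$, and given $J$ the pair $(\sigma,\sigma')$ follows a Gibbs state of ${\cal H}(\sigma)+{\cal H}(\sigma')$. For example, choose two Gibbs states by any translation-covariant rule, possibly random or coupling-dependent, and draw one configuration from each independently.

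In finite volume, let $G_L$ be the Gibbs distribution on the cube of side $L$, centered at the origin, with periodic boundary conditions. Let $P_L$ be the joint law of the couplings and two independent samples from $G_L$. A {\it construction\/} is any sequence of laws $Q_L$ of $(J,\sigma,\sigma')$ on these tori with the same coupling marginal as $P_L$. Its {\it cost\/} is
\begin{equation}
F_L(J)=T\,h(Q_L^J\,|\,P_L^J),
\end{equation}
where $h$ is relative entropy and the superscript means conditioning on $J$. This is the amount by which the free energy of the pair exceeds its equilibrium value. If $\sigma$ is an equilibrium sample, it is the mean excess free energy of the ensemble from which $\sigma'$ is drawn given $\sigma$. We call the cost {\it bounded\/} if
\[
\epsilon(K):=\sup_L{\rm Prob}(F_L>K)\to0\quad\hbox{as }K\to\infty .
\]
Limits below are limits in distribution along any subsequence of $L$'s.

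{\it Theorem.\/} Let $0<T<\infty$, and let $Q$ be one of the following:

(I) a stationary law;

(II) a limit of a construction that is invariant under torus translations and has mean cost $o(L^d)$;

(III) a limit of an arbitrary construction of bounded cost.

\noindent Then $Q$-almost surely the pure states $\Gamma,\Gamma'$ exist, and either they are flip related or all of the following hold.

(a) They are incongruent.

(b) If $\mu$ has no atoms, $\Gamma(\sigma_A)\ne\Gamma'(\sigma_A)$ for every nonempty finite $A$ of even size. In particular $m_e\ne m'_e$ for every bond.

(c) If $d\ge3$ and $\mu$ has support ${\mathbb R}$, then for every nonempty open $U\subset(-1,1)^2$ the bonds with $(m_e,m'_e)\in U$ have positive density.

\medskip

The proof uses three lemmas. The first replaces the coupling covariance of a metastate. Its starting point, that joint measures of spins and disorder can be compared at surface cost, appears in \cite{KLR}.

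{\it Lemma 1.\/} Let $P$ be stationary and $B$ finite. Let $P^B$ be the law of $(J^b,\sigma,\sigma')$, where $(J,\sigma,\sigma')$ has law $P$ and $b$ is independent with law $\mu^B$. Then $P$ and $P^B$ have the same null sets.

{\it Proof.\/} Attach to each bond an independent spare coupling $\tilde J_e$ with law $\mu$, and call the enlarged law $M$. Let $S$ exchange $J_e$ and $\tilde J_e$ for all $e\in B$, and put $\gamma=\exp(4\beta\sum_{e\in B}|J_e-\tilde J_e|)$. We show that
\begin{equation}
M(\phi\circ S)\le M(\gamma\phi)\qquad\hbox{for all }\phi\ge0 .
\end{equation}
Since $S$ is an involution, $M$ and its image under $S$ then have the same null sets, and forgetting $\tilde J$ gives the lemma. By a monotone class argument we may assume that $\phi$ is bounded, depends only on the variables in a finite window $W$ containing $B$, and vanishes where $\gamma$ exceeds some constant. Then $\xi=\phi\circ S-\gamma\phi$ is bounded.

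Take a large cube $\Lambda$, and let $\partial\Lambda$ be the set of outside sites adjacent to it. Consider both replicas on $\Lambda\cup\partial\Lambda$ and both couplings on each bond that meets $\Lambda$. Define a reference law $R$ of these variables as follows. The couplings are independent with law $\mu$, the boundary spins are uniform and independent of them, and the interior spins follow the Gibbs distribution. Under $M$ the interior has the same conditional law, and any boundary pattern has conditional probability at most one. Hence, on these variables,
\begin{equation}
M\le4^{|\partial\Lambda|}R .
\end{equation}
Let $w$ be the density of $R$ with respect to the product of the $\mu$'s and counting measure. Changing the $J_e$'s by amounts $\delta_e$ changes $\log w$ by at most $4\beta\sum|\delta_e|$.

Place $N$ disjoint translates of $W$ in $\Lambda$, with $N$ of order $|\Lambda|$, and let $S_i,\gamma_i,\phi_i,\xi_i$ be the translated objects. The $S_i$ commute and preserve the product measure. So $R$ is a mixture, over points $\omega$, of laws of the following kind: choose $s\in\{0,1\}^N$ with probability proportional to $w(S^s\omega)$, where $S^s=\prod_iS_i^{s_i}$, and output $S^s\omega$.

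Fix $\omega$. Then $\gamma_i$ does not depend on $s$, and $\phi_i$ takes a value $f_0$ or $f_1$ determined by $s_i$ alone. Given all other coordinates, the odds of $s_i=1$ lie in $[1/\gamma_i,\gamma_i]$. The same is therefore true given only $s_1,\dots,s_{i-1}$. If $p_0,p_1$ are these conditional probabilities, the conditional mean of $\xi_i$ is
\[
f_1(p_0-\gamma_ip_1)+f_0(p_1-\gamma_ip_0)\le0 .
\]
Azuma's inequality \cite{Azuma} for supermartingales with bounded increments now gives, for $\delta>0$,
\[
R\Big(\sum_i\xi_i>\delta N\Big)\le e^{-\delta^2N/(2\|\xi\|_\infty^2)} .
\]
Since $|\partial\Lambda|=o(N)$, by (6) the same event has $M$-probability tending to zero. By translation invariance, $M(\xi)=M(N^{-1}\sum_i\xi_i)\le\delta+o(1)$. This proves (5).

\medskip

The other two lemmas are deterministic. They concern any two pure states $\Gamma,\Gamma'$ for the same $J$. The idea of recovering higher correlations by varying couplings is that of \cite{NS24}.

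{\it Lemma 2.\/} Each of the following implies that $\Gamma$ and $\Gamma'$ are flip related.

(i) For every finite $B$ there are $b^0,b^1\in{\mathbb R}^B$, different in every coordinate, such that $\Gamma^b(\sigma_e)=\Gamma'^b(\sigma_e)$ for all $e\in B$ and all $b\in\prod_{f\in B}\{b^0_f,b^1_f\}$.

(ii) For {\it one\/} nonempty finite $A$ of even size, $\Gamma^b(\sigma_A)=\Gamma'^b(\sigma_A)$ for all finite $B$ and all $b\in{\mathbb R}^B$.

{\it Proof.\/} Changing $b_e$ by $\delta$ multiplies $Z(b)$ by $\cosh\beta\delta+\Gamma^b(\sigma_e)\sinh\beta\delta$. Under (i) the ratio $Z/Z'$ is therefore constant on the $2^{|B|}$ given points. For each $e$, the two functions $e^{\beta(b^j_e-J_e)\sigma_e}$, $j=0,1$, span all functions of $\sigma_e$. So their products span all functions of $(\sigma_e)_{e\in B}$. On this space $\Gamma$ and $\Gamma'$ are proportional, and hence equal. Every even $\sigma_A$ is a product of bond variables, so the states are flip related.

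Now assume (ii), and let $e=\langle x,y\rangle$ with $x\in A$. We show that (ii) also holds with $\sigma_e$ in place of $\sigma_A$. Since $d\ge2$, there is a finite connected set $C$ that contains $y$ and $A\setminus\{x\}$ but not $x$. We may enlarge $B$ to contain $e$ and all bonds within $C$. Let $m=\Gamma^b(\sigma_e)$, let $\kappa$ be the covariance of $\sigma_A$ and $\sigma_e$ under $\Gamma^b$, and define $m',\kappa'$ likewise.

Changing $b_e$ by $\delta$ adds $t\kappa/(1+tm)$ to $\Gamma^b(\sigma_A)$, where $t=\tanh\beta\delta$. By (ii) this equals $t\kappa'/(1+tm')$ for all $t\in(-1,1)$. Hence $\kappa=\kappa'$ and
\[
\kappa\,(m-m')=0\qquad\hbox{for all }b\in{\mathbb R}^B .
\]
Both factors are real-analytic in $b$. If a large constant is added to every coupling within $C$, then $\Gamma^b$ approaches $\Gamma$ conditioned on all spins of $C$ being equal. In that state $\sigma_A=\sigma_e$, and this variable is not constant because every finite pattern has positive probability. So $\kappa$ is not identically zero, and $m\equiv m'$.

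Repeating this step carries (ii) from a bond to each adjacent bond, and so to all bonds. Then (i) holds.

\medskip

The last lemma amplifies a small difference between two states. It uses rigid clusters of strong bonds, in the spirit of the super-satisfied bonds of \cite{NS00}.

{\it Lemma 3.\/} Let $d\ge3$, and suppose $\Gamma$ and $\Gamma'$ are not flip related. For every $(u,u')\in(-1,1)^2$ there are a finite $B$, a bond $e\in B$ and $b\in{\mathbb R}^B$ with $\Gamma^b(\sigma_e)=u$ and $\Gamma'^b(\sigma_e)=u'$.

{\it Proof.\/} Let $\Lambda$ be a cube of side at least two, and $V=\Lambda\cup\partial\Lambda$. For a pattern $\tau$ on $V$, let $p(\tau)$ and $p'(\tau)$ be the probabilities of $\{\sigma|_V=\pm\tau\}$ in the two states, and put $\rho=\log(p/p')$. Both states have the same flip-symmetric conditional law inside $\Lambda$, so $\rho$ depends only on the boundary part of $\tau$. The flip-symmetrized states are mutually singular. Hence $\max\rho-\min\rho$ is unbounded as $\Lambda\uparrow{\mathbb Z}^d$.

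The set $\partial\Lambda$ consists of $2d$ disjoint faces. Divide each face into $2^{d-1}$ classes according to the parities of the coordinates. Any boundary pattern can be turned into any other in $d2^d$ steps, each of which reverses a subset of one class. This number does not depend on $\Lambda$. So for any $a>0$ there are $\Lambda$, $\tau$ and a subset $Y$ of one class with
\begin{equation}
|\rho(\tau)-\rho(\tau^Y)|>2a ,
\end{equation}
where $\tau^Y$ is $\tau$ reversed on $Y$.

Let $\Phi$ be the face containing $Y$, and $\Pi$ the layer of $\Lambda$ adjacent to $\Phi$. Choose $y\in\Phi$ outside the class of $Y$, let $z$ be its neighbor in $\Pi$, and put
\[
D=Y\cup(\Pi\setminus\{z\}).
\]
This set is connected, because $\Pi$ is a box of dimension $d-1\ge2$ and each site of $Y$ has a neighbor in $\Pi\setminus\{z\}$.

The set $V\setminus D$ is also connected. Indeed, the sites of $\Phi$ outside the class form a union of full coordinate slices of $\Phi$, which is connected since $d-1\ge2$. Every site of the class is adjacent to one of them, so $\Phi\setminus Y$ is connected. It is joined through $y$ and $z$ to $\Lambda\setminus\Pi$, which touches all the other faces.

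Let $B$ consist of the bonds within $V$, and let $e$ join $z$ to a neighbor in $\Pi$. Add $\lambda\tau_f$ to $J_f$ for each bond $f$ that lies within $D$ or within $V\setminus D$. As $\lambda\to\infty$, each modified state converges to the original one conditioned on $\sigma|_V\in\{\pm\tau,\pm\tau^D\}$. The variable $\sigma_e$ equals $\tau_e$ on the first pair of patterns and $-\tau_e$ on the second. Therefore
\[
g(b):=\tanh^{-1}\Gamma^b(\sigma_e)-\tanh^{-1}\Gamma'^b(\sigma_e)
\]
converges to
\[
\tfrac12\tau_e[\rho(\tau)-\rho(\tau^D)]=\tfrac12\tau_e[\rho(\tau)-\rho(\tau^Y)] .
\]
Reversing the interior spin $\tau_z$ changes the sign of $\tau_e$ and leaves both values of $\rho$ unchanged. By (7), $g$ takes values above $a$ and below $-a$. Being continuous on ${\mathbb R}^B$, it takes every value in between.

For large $a$ we can thus find $b$ with $g(b)=\tanh^{-1}u-\tanh^{-1}u'$. Changing $b_e$ by $\delta$ adds $\beta\delta$ to both inverse hyperbolic tangents in $g$. A suitable $\delta$ completes the proof.

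\medskip

{\it Proof of the theorem.\/} Consider first a stationary law $P$. Let $I$ be a translation-invariant event determined by $(J,\Gamma,\Gamma')$, with $P(I)>0$. Then $P(\cdot|I)$ is again stationary. The Gibbs property survives because $I$ is a tail event of the spins for each $J$. The coupling law survives because $P(I|J)$ is translation-invariant, and hence constant.

For a Borel set $U$, the ergodic theorem shows that the bonds with $(m_e,m'_e)\in U$ almost surely have a density. Its mean is the probability of $(m_e,m'_e)\in U$, averaged over the $d$ bond directions. So if this density vanishes on $I$, then under $P(\cdot|I)$ there is almost surely no such bond. Lemma~1 then gives, almost surely on $I$,
\begin{equation}
\big(\Gamma^b(\sigma_e),\Gamma'^b(\sigma_e)\big)\notin U
\end{equation}
for all $e$, all finite $B$ and $\mu^B$-almost every $b$.

For (a), let $I$ be the event that the states are regionally congruent, and suppose $P(I)>0$. Apply (8) to $U=\{|u-u'|>1/k\}$ for each integer $k\ge1$. It follows that $\Gamma^b(\sigma_e)=\Gamma'^b(\sigma_e)$ for all $e$ and almost every $b$. Draw $b^0,b^1$ independently from $\mu^B$. Each vector obtained by mixing their coordinates has law $\mu^B$, so almost surely the equality holds for all of them. With positive probability $b^0$ and $b^1$ differ in every coordinate. Lemma~2(i) then shows that the states are flip related, a contradiction.

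For (c), it is enough to treat open rectangles $U$ with rational corners. Let $I$ be the event that the states are not flip related and the density for $U$ is zero. By Lemma~3 and continuity, on $I$ there is a $B$ for which (8) fails on a nonempty open set of $b$. Such a set has positive $\mu^B$-measure. Hence $P(I)=0$.

For (b), fix $A$. Let $E_B$ be the event that the function $b\mapsto\Gamma^b(\sigma_A)-\Gamma'^b(\sigma_A)$ is not identically zero on ${\mathbb R}^B$. This event is unaffected by changing the couplings in $B$. On $E_B$, the zeros of the function are those of a nonzero polynomial in the variables $e^{2\beta b_e}$. They form a $\mu^B$-null set, because $\mu$ has no atoms. Thus $E_B\cap\{\Gamma(\sigma_A)=\Gamma'(\sigma_A)\}$ is $P^B$-null, and by Lemma~1 it is $P$-null. By Lemma~2(ii), some $E_B$ occurs whenever the states are not flip related. There are countably many $A$ and $B$, so (b) follows. This settles case (I).

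In case (II) we show that $Q$ is stationary. Only the Gibbs property needs proof. Fix a cube $\Lambda$ and a window $W\supset\Lambda\cup\partial\Lambda$. Place $N$ disjoint translates of $W$ in the torus, with $N$ of order $L^d$. Condition on $J$ and on all spins outside the $N$ copies of $\Lambda$. Under $P_L$ these copies are then independent, and each follows the two-replica Gibbs kernel. The chain rule for relative entropy, its superadditivity with respect to product measures, and its convexity give
\[
\beta\,{\mathbb E}F_L\ge Nh_L .
\]
Here $h_L$ is the mean relative entropy, with respect to the Gibbs kernel, of the $Q_L$-law of the spins in $\Lambda$ given the other variables in $W$. Torus invariance makes it the same for all copies. So $h_L\to0$.

By Pinsker's inequality, resampling $\Lambda$ from the kernel changes the $Q_L$-mean of any bounded function of the variables in $W$ by $o(1)$. The kernel is continuous in $J$, so $Q$ is invariant under this resampling. Since $\Lambda$ and $W$ are arbitrary, this is the Gibbs property.

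In case (III), pass to a further subsequence along which $P_L\to P$. By case (II), $P$ is stationary. For $0\le\phi\le1$ and $\lambda>0$, the variational formula for relative entropy gives
\[
\lambda Q_L^J(\phi)\le\beta F_L+\log P_L^J(e^{\lambda\phi})\le\beta F_L+e^\lambda P_L^J(\phi).
\]
Averaging over $J$, we obtain for every $K>0$
\begin{equation}
Q_L(\phi)\le\epsilon(K)+\frac{\beta K+e^\lambda P_L(\phi)}{\lambda}.
\end{equation}
For continuous local $\phi$ this passes to the limits $Q$ and $P$. It then extends to all measurable $\phi$ with values in $[0,1]$ by approximation in $L^1(P+Q)$. Take $\phi$ to be the indicator of a $P$-null set, and let $\lambda\to\infty$ and then $K\to\infty$. This shows that every $P$-null set is $Q$-null. The conclusions of the theorem hold $P$-almost surely, and therefore $Q$-almost surely.

\medskip

{\it Remarks.\/} 1) At $T=0$ the pair $(m_e,m'_e)$ is a corner of the square, and the theorem of \cite{NS01} gives positive density to the off-diagonal corners. Part (c) shows that this feature survives at every $T$ at which the second alternative occurs. For each $\epsilon>0$, a positive density of bonds has $m_e>1-\epsilon$ and $m'_e<-1+\epsilon$.

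2) Part (b) says that a single bond correlation distinguishes the two states. This has no analogue at $T=0$, where a bond stronger than the sum of the others at one endpoint is satisfied in every ground state. Some condition on $\mu$ is also natural, since in a diluted model an isolated bond has the same correlation in every state. Likewise, bounded couplings keep $m_e$ away from $\pm1$. We do not know whether (c) holds for $d=2$.

3) No symmetry or moment condition on $\mu$ was used. Part (a) covers the $\pm J$ model, and (a) and (b) cover ferromagnets with continuous random couplings.

4) Mixed states are covered through their pure components. We do not claim that bond correlations determine a mixed state, or that incongruent states exist.

{\it Application to KMPY excitations.\/} The condition $d_s<d$ refers to the whole torus, so we state it there. Let $m^r_e$ be the mean of $\sigma_e$ in the cube of radius $r$ about the first endpoint of $e$, with boundary spins taken from $\sigma$. Define $m'^r_e$ from $\sigma'$ in the same way. This prunes the droplets that fit in the cube. Let $\Delta_{L,r}$ be the average of $|m^r_e-m'^r_e|$ over all bonds of the torus. We say that the interface has {\it vanishing density\/} if
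\[
\lim_{r\to\infty}\limsup_{L\to\infty}Q_L(\Delta_{L,r})=0 .
\]

{\it Corollary.\/} At any $T>0$, no excitation of bounded cost whose interface has vanishing density is pinned. The same holds for the constructions in (II).

{\it Proof.\/} Fix a site, and let $\phi_r$ be the average of $\frac12|m^r_e-m'^r_e|$ over the $d$ bonds leaving it in the positive directions. In case (II), $Q_L(\phi_r)=\frac12Q_L(\Delta_{L,r})$. For bounded cost, apply (9) to $\phi_r{\bf 1}\{\Delta_{L,r}\le\delta\}$. Its $P_L$-mean is at most $\delta$, because $P_L$ and $\Delta_{L,r}$ are torus-invariant. With Markov's inequality this gives
\[
Q_L(\phi_r)\le\frac{Q_L(\Delta_{L,r})}{\delta}+\epsilon(K)+\frac{\beta K+e^\lambda\delta}{\lambda}.
\]
Let $L\to\infty$, $r\to\infty$, $\delta\to0$, $\lambda\to\infty$ and $K\to\infty$, in that order. In both cases $Q(\phi_r)\to0$ for every limit $Q$. Since $m^r_e\to m_e$ and $m'^r_e\to m'_e$ almost surely, $m_e=m'_e$ for every bond. By (a) the states are flip related.

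\medskip

For the PY construction at $T>0$, draw $\sigma$ from $G_L$ and then draw $\sigma'$ from the Gibbs distribution of a perturbed Hamiltonian. If the perturbation is bounded in absolute value by $K$, the density of the new distribution with respect to $G_L$ is at most $e^{2\beta K}$, so $F_L\le2K$. The corollary applies whether or not the perturbation is spatially uniform, and whatever its dependence on $J$ and $\sigma$.

For the KM construction, draw $\sigma'$ from $G_L$ conditioned on $\sigma'_z\sigma'_{z'}=-\sigma_z\sigma_{z'}$. Reversing the spin at $z$ exchanges this event with its complement, which gives
\[
F_L\le T\log2+2\sum_{e\ni z}|J_e| .
\]
The cost is bounded for every {\it fixed\/} pair $z,z'$, so no averaging over pairs is needed.

Positive temperature matters here. A fixed pair was also discussed at $T=0$ in \cite{NS01}, but there translation invariance of the model and bounded cost are not sufficient by themselves. On a ring with continuous couplings, forcing a fixed bond to change status also changes the weakest other bond, whose position is uniform. The result is a macroscopic excitation of order one energy, whose two-bond interface is pinned. Our argument does not decide the fixed-pair question at $T=0$ for $d\ge2$.

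{\it Regional congruence.\/} Regionally congruent states exist in the homogeneous ferromagnet for $d\ge3$ \cite{Dob}, and as ground states of weakly disordered ferromagnets for $d\ge4$ \cite{BGP}. The theorem shows that a construction that produces them in a disordered model at $T>0$ must have unbounded cost. If its mean cost is subextensive, it must also break translation invariance. This makes rigorous, at $T>0$ and with cost measured by (4), the expectation of \cite{NSComment} that order one excitations cannot do so.

The bound in (III) cannot be relaxed without excluding regional congruence altogether. Suppose that $\mu$ has a finite mean and that regionally congruent states $\Gamma_J,\Gamma'_J$ can be chosen measurably for almost every $J$. Draw $\sigma,\sigma'$ from these states inside a central cube $\Lambda$ of side $\ell$, and complete each from $G_L$ conditioned on its values in $\Lambda$. Every pattern in $\Lambda$ has $G_L$-probability at least $2^{-|\Lambda|}\exp(-2\beta\sum|J_e|)$, where the sum is over the bonds meeting $\Lambda$. So the mean cost is $O(\ell^d)$. If $\ell\to\infty$ slowly with $L$, the limit reproduces $\Gamma_J$ and $\Gamma'_J$, while the mean cost stays below any prescribed divergent sequence. Thus, if regionally congruent pure states exist in a spin glass, any diverging free energy budget suffices to produce them, and no bounded one does.

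\end{document}
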